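# On the limiting density of electrons above a spatially periodic surface of liquid helium in an external electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stability condition is derived for all spatially periodic equilibrium states of electrons above liquid helium in the Thomas–Fermi theory, with the polarizability of helium neglected. The lattice, the amplitude and slope of the surface, and the degeneracy of the gas are arbitrary. The second variation of the free energy is summed over four displacement fields for which the Coulomb repulsion cancels identically. Every stable state is found to obey $en_{\rm s}E\leqslant\alpha\kappa/(1-\theta)$. Here $n_{\rm s}$ is the mean areal density, $E$ the clamping field, $\alpha$ the surface tension, $\kappa$ the inverse capillary length, and $\theta\sim10^{-6}$ a thermal correction. The exact critical surface of the flat state shows that this bound is attained, up to $\theta$, in the quasi-neutral case. Hence no reconstruction into troughs or dimples allows bulk helium to hold more than the Gor'kov–Chernikova density, to the same accuracy.

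**Key words:** electrons on helium, Thomas–Fermi model, dimple crystal, second variation, stability

**PACS:** 64.60.-i, 68.03.-g, 73.20.-r

## 1. Introduction

The instability of a charged liquid surface has been studied since the work of Tonks and Frenkel [1]. Gor'kov and Chernikova [2] found its threshold for electrons on helium. The outcome depends on the number of electrons. At low density the surface forms a lattice of many-electron dimples [3, 4]. Near $2\cdot10^9$ cm$^{-2}$ the electrons break through into the liquid [5]. The subject is reviewed in [6].

The theory of the reconstructed surface has relied on expansions in the amplitude at low filling [7–9] and on trial profiles for the dimples [10, 11]. At high filling these methods point in different directions. The amplitude equations predict explosive growth [12], and a recent simulation of planar flow without gravity ends with the detachment of a bubble [13]. On the other hand, an estimate in the small-slope approximation suggests that a strongly corrugated metastable surface can hold the critical charge [11]. Neither an expansion nor a particular trajectory can exclude a stable state of large amplitude. To our knowledge it has remained open whether such a state can hold more electrons than a flat surface.

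A statistical description, in which the electrons form a three-dimensional Thomas–Fermi gas, was developed in [14, 15]. In [15] it gave an approximate critical surface and a continuous transition to shallow troughs. The stability of the troughs, the extension to two-dimensional lattices and the role of exchange were left open there.

The present paper obtains a necessary condition for the stability of every periodic state in this description, without expanding about the flat surface. The condition bounds the product $n_{\rm s}E$ and determines the limiting density. Local exchange terms are allowed. Two classical ideas enter the derivation. One is Earnshaw's observation that the Hessian of the Coulomb potential is traceless [16]. The other is the summation of a second variation over a family of vector fields, as used by Lawson and Simons for minimal submanifolds [17]. The new element is a family for which the sum can be evaluated on an arbitrary profile and gives a sharp bound.

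## 2. Self-consistency equations for a helium surface of arbitrary profile

Electrons of charge $-e$ and density $n(\mathbf r)$ occupy the region $z>\xi(\boldsymbol\rho)$, where $\boldsymbol\rho=\{x,y\}$. Helium fills the layer $-d<z<\xi$ above a substrate of permittivity $\varepsilon_d\geqslant1$. For bulk helium $d=\infty$ and $\alpha\kappa^2=\varrho g$, where $\varrho$ is the density of the liquid. For a film, $\kappa$ is a given constant, as in [15]. The permittivity of helium, $\varepsilon\approx1.057$, is replaced by unity except in section 4 and at the end of section 5.

We assume that $\xi$ is twice continuously differentiable, that $n$ is bounded, and that both are periodic with respect to some lattice. This includes troughs and the flat surface. Let $S$ be the area of any multiple of the unit cell, which we call a supercell, and put

$$
\begin{gathered}
h=-\xi,\qquad p=|\nabla\xi|,\qquad \omega=\sqrt{1+p^2},\\
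\langle A\rangle=\frac1S\int A\,d^2\rho,\qquad
\langle\!\langle B\rangle\!\rangle=\frac1S\int_{z>\xi}B\,d^3r,\qquad
n_{\rm s}=\langle\!\langle n\rangle\!\rangle .
\end{gathered}\tag{2.1}
$$

The free energy per unit area at temperature $T$ is

$$
\mathcal F=\alpha\Big\langle\omega+\frac{\kappa^2\xi^2}{2}\Big\rangle+\langle\!\langle f(n)+eEzn\rangle\!\rangle+W_0+W_1,\qquad
W_i=\frac{e^2}{2S}\iint n(\mathbf r)n(\mathbf r')G_i\,d^3r\,d^3r' .\tag{2.2}
$$

The direct interaction and the interaction with the images in the substrate are

$$
\begin{aligned}
G_0&=\frac{2\pi}{S}\Big[-|z-z'|+\sum_{\mathbf k\ne0}k^{-1}e^{i\mathbf k(\boldsymbol\rho-\boldsymbol\rho')-k|z-z'|}\Big],\\
G_1&=-\frac{2\pi\beta}{S}\sum_{\mathbf k\ne0}k^{-1}e^{i\mathbf k(\boldsymbol\rho-\boldsymbol\rho')-k(z+z'+2d)} .
\end{aligned}\tag{2.3}
$$

Here $\mathbf k$ runs over the reciprocal lattice of the supercell and $\beta=(\varepsilon_d-1)/(\varepsilon_d+1)$. For bulk helium we set $\beta=0$.

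The uniform part of the image field is included in $E$. The mean fields below and above the electrons are then $E_0=E+2\pi en_{\rm s}$ and $E_\infty=E-2\pi en_{\rm s}$. Confinement requires $E_\infty\geqslant0$, and $E_\infty=0$ is the quasi-neutral case. Individual terms of (2.2) may diverge in that case, but their changes under the bounded displacements used below are finite.

The function $f(n)$ is the local free energy of the gas, and $P=nf'-f$ is its pressure. For the ideal Fermi gas,

$$
P(\mu)=\frac{(2m)^{3/2}}{3\pi^2\hbar^3}\int_0^\infty\frac{u^{3/2}\,du}{1+e^{(u-\mu)/T}},\qquad n=\frac{dP}{d\mu}.\tag{2.4}
$$

The upper bound will hold for any $f$ that is smooth at $n>0$ and for which $P/n$ and $dP/dn$ are bounded at bounded $n$. A local exchange term may therefore be added. The equation of state enters the bound only through

$$
\Theta=\max\Big\{0,\ \sup_{\mathbf r}P/n\Big\}.\tag{2.5}
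$$

For a non-degenerate gas $\Theta=T$. At zero temperature $\Theta$ is $2/5$ of the largest local Fermi energy.

Variation of (2.2) at fixed $n_{\rm s}$ gives the self-consistency equations

$$
f'(n)=\mu+e\varphi,\qquad \Delta\varphi=4\pi en,\qquad
\alpha\kappa^2\xi-\alpha\nabla\!\cdot\!\frac{\nabla\xi}{\omega}+P\big|_{z=\xi}=0 .\tag{2.6}
$$

The first two are those of [15]. The third differs from equation (2.5) of that paper in two respects. It uses the exact area of the surface, and it has no electric term, since the Maxwell stress is continuous at $\varepsilon=1$.

We shall move the electrons and the surface together by the map $\mathbf r\to\mathbf r+t\mathbf U(\mathbf r)$. The field $\mathbf U$ is periodic on a supercell and is bounded, with its derivatives, for $z\geqslant\min\xi$. For small $t$ the displaced surface is again single-valued. The density becomes $n/J$, where $J$ is the Jacobian of the map, so that $n_{\rm s}$ is conserved. A dot will denote $d/dt$ at $t=0$.

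In equilibrium $\dot{\mathcal F}=0$ for every $\mathbf U$. A stable or metastable state must also have $\ddot{\mathcal F}\geqslant0$ for every $\mathbf U$, because otherwise its free energy can be lowered without crossing a barrier. This is the only property of stable states that the upper bound uses.

Two consequences of equilibrium are needed. First, write

$$
W_1=-\frac{\pi\beta e^2}{S^2}\sum_{\mathbf k\ne0}\frac{e^{-2kd}}{k}|M_{\mathbf k}|^2,\qquad
M_{\mathbf k}=\int n\,e^{i\mathbf k\boldsymbol\rho-kz}\,d^3r .\tag{2.7}
$$

A uniform shift $\mathbf U=\hat{\mathbf z}$ multiplies $M_{\mathbf k}$ by $e^{-kt}$, so that $\dot W_1\geqslant0$. The condition $\dot{\mathcal F}=0$ then gives

$$
\alpha\kappa^2\langle h\rangle=en_{\rm s}E+\dot W_1\geqslant en_{\rm s}E .\tag{2.8}
$$

For $q>0$ we introduce the weight $w=e^{-2qz}$. On the surface it equals $e^{2qh}$ and increases with $h$. By Chebyshev's inequality,

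$$
\langle wh\rangle\geqslant\langle w\rangle\langle h\rangle\geqslant0 .\tag{2.9}
$$

Second, take $\mathbf U=w\hat{\mathbf z}$. The equilibrium condition reads

$$
-2q\alpha\langle wp^2/\omega\rangle-\alpha\kappa^2\langle wh\rangle+2q\langle\!\langle wP\rangle\!\rangle+eE\langle\!\langle wn\rangle\!\rangle+\dot W_0+\dot W_1=0 .\tag{2.10}
$$

To estimate the last two terms we use Poisson summation over the supercell translations $\mathbf R$:

$$
\frac{2\pi}{S}\sum_{\mathbf k}e^{i\mathbf k\boldsymbol\rho-kz}=\sum_{\mathbf R}\frac{z}{(|\boldsymbol\rho+\mathbf R|^2+z^2)^{3/2}}>0,\qquad z>0 .
$$

It shows that $\partial_zG_0$ has the sign of $z'-z$ and that $\partial_zG_1\geqslant-2\pi\beta/S$. The difference $w(z)-w(z')$ also has the sign of $z'-z$. Hence

$$
\dot W_0=\frac{e^2}{2S}\iint nn'\,[w(z)-w(z')]\,\partial_zG_0\geqslant0,\qquad
\dot W_1=\frac{e^2}{S}\iint nn'\,w(z)\,\partial_zG_1\geqslant-2\pi\beta e^2n_{\rm s}\langle\!\langle wn\rangle\!\rangle .
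$$

Put $E_*=E-2\pi\beta en_{\rm s}$. This field is at least $(1-\beta)E$, and it equals $E$ for bulk helium. We obtain

$$
\langle\!\langle wP\rangle\!\rangle\leqslant\frac{\Theta}{eE_*}\Big[2q\alpha\langle wp^2/\omega\rangle+\alpha\kappa^2\langle wh\rangle\Big].\tag{2.11}
$$

Indeed, if the left side is not positive, (2.11) follows from (2.9). If it is positive, we drop it from (2.10), which bounds $eE_*\langle\!\langle wn\rangle\!\rangle$ by the bracket, and then use $P\leqslant\Theta n$.

## 3. Scenario of the loss of stability of a periodic structure

Let $\mathbf q\ne0$ be a rational combination of the reciprocal lattice vectors of the state, so that $e^{i\mathbf q\boldsymbol\rho}$ is periodic on some supercell. Direct the $x$ axis along $\mathbf q$ and put

$$
c=e^{-qz}\cos qx,\qquad s=e^{-qz}\sin qx,\qquad c^2+s^2=w .
$$

We consider the four displacements

$$
\mathbf U_1=\{s,0,c\},\qquad \mathbf U_2=\{-c,0,s\},\qquad \mathbf U_3=\{0,c,0\},\qquad \mathbf U_4=\{0,s,0\}.\tag{3.1}
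$$

The first two ripple the surface and carry electrons into the depressions. The other two are shears, added to obtain the identity

$$
\sum_{j=1}^4U_{ja}U_{jb}=(c^2+s^2)\,\delta_{ab}.\tag{3.2}
$$

The fields are linear in $c$ and $s$. Hence (3.2) also holds when $\mathbf U_j$, $c$ and $s$ are all replaced by their differences between two points, or by their derivatives in a fixed direction.

We now sum the second derivatives of the terms of (2.2) over the four fields. The term with $E$ is linear in $t$ and does not contribute.

*Coulomb energy.* After the displacement, the argument $\mathbf r-\mathbf r'$ of $G_0$ is increased by $t\,\delta\mathbf U_j$, where $\delta\mathbf U_j=\mathbf U_j(\mathbf r)-\mathbf U_j(\mathbf r')$. Near a singularity of $G_0$, $|\delta\mathbf U_j|$ is bounded by a constant times the distance to it. The second $t$-derivative of the integrand is therefore bounded by a constant times the inverse distance, and we may differentiate under the integral. Since $G_0$ is harmonic away from its singularities,

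$$
\sum_j\ddot W_0=\frac{e^2}{2S}\iint nn'\sum_j\delta U_{ja}\delta U_{jb}\,\partial_a\partial_bG_0
=\frac{e^2}{2S}\iint nn'\big[(\delta c)^2+(\delta s)^2\big]\Delta G_0=0 .\tag{3.3}
$$

This holds for any distribution of electrons.

*Image energy.* The function $e^{i\mathbf k\boldsymbol\rho-kz}$ is harmonic, so (3.2) gives $\sum_j\ddot M_{\mathbf k}=0$. From (2.7),

$$
\sum_j\ddot W_1=-\frac{2\pi\beta e^2}{S^2}\sum_j\sum_{\mathbf k\ne0}\frac{e^{-2kd}}{k}|\dot M_{\mathbf k}|^2\leqslant0 .\tag{3.4}
$$

*Free energy of the gas.* The Jacobian is $J=1-t^2q^2w$ for $\mathbf U_1$ and $\mathbf U_2$, and $J=1$ for $\mathbf U_3$ and $\mathbf U_4$. The displaced term is $\langle\!\langle Jf(n/J)\rangle\!\rangle$, and the derivative of $Jf(n/J)$ with respect to $J$ at $J=1$ is $-P$. The sum of the second derivatives is thus

$$
4q^2\langle\!\langle wP\rangle\!\rangle .\tag{3.5}
$$

*Gravitational energy.* In this and the next step all functions are restricted to $z=\xi(x,y)$, and $\partial_x$, $\partial_y$ are derivatives of the restrictions. The function $\psi=c+is=e^{-q\xi+iqx}$ obeys $\partial_x\psi=q(i-\xi_x)\psi$ and $\partial_y\psi=-q\xi_y\psi$. Therefore

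$$
c\,\partial_xs-s\,\partial_xc=qw,\qquad \partial_xc\,\partial_ys-\partial_xs\,\partial_yc=q^2w\,\xi_y .\tag{3.6}
$$

For $\mathbf U_1$ and $\mathbf U_2$, the mean of $\xi^2/2$ becomes $\tfrac12\langle(\xi+tU_z)^2(1+t\,\partial_xU_x)\rangle$. Its second derivative is $\langle U_z^2+2\xi U_z\,\partial_xU_x\rangle$. For $\mathbf U_3$ and $\mathbf U_4$ the displaced mean is linear in $t$. By (3.6) the total contribution is

$$
\alpha\kappa^2\langle w(1-2qh)\rangle .\tag{3.7}
$$

*Surface energy.* Let $\mathbf X=\{x,y,\xi\}$, and let $\boldsymbol\nu=\{-\xi_x,-\xi_y,1\}/\omega$ be the unit normal. The displaced area element is $|\mathbf N|\,dx\,dy$, where

$$
\mathbf N=\partial_x(\mathbf X+t\mathbf U)\times\partial_y(\mathbf X+t\mathbf U)=\omega\boldsymbol\nu+t\mathbf N_1+t^2\,\partial_x\mathbf U\times\partial_y\mathbf U .
$$

The part of $\mathbf N_1$ tangent to the surface is $-\omega\,\nu_a\nabla_\Sigma U_a$, where $\nabla_\Sigma$ is the surface gradient. Hence

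$$
\frac{d^2|\mathbf N|}{dt^2}\bigg|_{t=0}=\omega\,|\nu_a\nabla_\Sigma U_a|^2+2\boldsymbol\nu\cdot(\partial_x\mathbf U\times\partial_y\mathbf U).\tag{3.8}
$$

By (3.2), the first term sums to

$$
\omega\big(|\nabla_\Sigma c|^2+|\nabla_\Sigma s|^2\big)=\omega q^2w\big(|\nabla_\Sigma x|^2+|\nabla_\Sigma z|^2\big)=\omega q^2w(1+\nu_y^2)=q^2w\,\frac{1+\xi_x^2+2\xi_y^2}{\omega}.
$$

By (3.6), the vector product in (3.8) equals $\{0,q^2w\xi_y,0\}$ for each of $\mathbf U_1$ and $\mathbf U_2$. It vanishes for $\mathbf U_3$ and $\mathbf U_4$. The second term therefore sums to $-4q^2w\xi_y^2/\omega$, and the surface energy contributes

$$
\alpha q^2\Big\langle w\,\frac{1+\xi_x^2-2\xi_y^2}{\omega}\Big\rangle .\tag{3.9}
$$

Adding (3.3)–(3.5), (3.7) and (3.9), we find that a stable state satisfies

$$
\alpha q^2\Big\langle w\,\frac{1+\xi_x^2-2\xi_y^2}{\omega}\Big\rangle+\alpha\kappa^2\langle w(1-2qh)\rangle+4q^2\langle\!\langle wP\rangle\!\rangle\geqslant0 .\tag{3.10}
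$$

The left side no longer depends on the supercell and is continuous in $\mathbf q$. The admitted vectors are dense, so (3.10) holds for all $\mathbf q\ne0$. Averaging it over two perpendicular directions gives

$$
\alpha q^2\Big\langle w\,\frac{1-p^2/2}{\omega}\Big\rangle+\alpha\kappa^2\langle w(1-2qh)\rangle+4q^2\langle\!\langle wP\rangle\!\rangle\geqslant0 .\tag{3.11}
$$

The slope enters (3.11) with a negative sign. This is why no restriction on the steepness of the structure will be needed.

The argument also applies at a fixed volume of liquid. If $\mathbf q$ is not itself a reciprocal vector of the state, the fields (3.1) change the volume only at order $t^2$. A uniform shift of that order restores it, and does not alter $\ddot{\mathcal F}$ because the state is stationary.

## 4. Electrons above a flat helium surface and the exact critical surface

To see how sharp (3.11) is, we need the stability limit of the flat state. In this section the gas is the ideal Fermi gas (2.4), $\varepsilon$ is arbitrary, and $z$ is measured from the surface. The field $E_1(z)$ above the surface decreases from $E_0$ to $E_\infty$ and obeys [15]

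$$
E_1'=-4\pi en,\qquad P=\frac{E_1^2-E_\infty^2}{8\pi},\qquad E_1''=k_{\rm D}^2E_1,\qquad k_{\rm D}^2(z)=4\pi e^2\frac{\partial n}{\partial\mu}.\tag{4.1}
$$

Let $n_0=n(0)$ and $\Lambda_0=-E_1'(0)/E_0=4\pi en_0/E_0$.

A ripple $\zeta\cos qx$ changes the potential above the surface by $v_1(z)\cos qx$, where $v_1''=(q^2+k_{\rm D}^2)v_1$ and $v_1$ decays at infinity. The ratio $-v_1'(0)/v_1(0)$ is the minimum of $\int_0^\infty[v'^2+(q^2+k_{\rm D}^2)v^2]\,dz$ over functions with $v(0)=1$. Substituting $v=uE_1/E_0$ and integrating by parts, we get

$$
-\frac{v_1'(0)}{v_1(0)}=\Lambda_0+\Gamma(q),\qquad
\Gamma(q)=\frac1{E_0^2}\min_{u(0)=1}\int_0^\infty E_1^2\,(u'^2+q^2u^2)\,dz .\tag{4.2}
$$

The inequality $E_1\geqslant E_\infty$ and the trial function $u=e^{-qz}$ give

$$
0\leqslant\Gamma-q\frac{E_\infty^2}{E_0^2}\leqslant2q^2\ell,\qquad \ell=\frac{8\pi}{E_0^2}\int_0^\infty P\,dz .\tag{4.3}
$$

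For a non-degenerate gas, $v_1\propto e^{-qz}(q+eE_1/2T)$, as substitution shows. In that case $\Gamma=q\,(qb+E_\infty^2/E_0^2)/(1+qb)$ with $b=2T/eE_0$.

Inside the film the perturbation $v_2$ is harmonic. At the surface it satisfies

$$
\varepsilon v_2'=Yv_2,\qquad Y=\varepsilon q\,\frac{1+C}{1-C},\qquad C=\frac{\varepsilon_d-\varepsilon}{\varepsilon_d+\varepsilon}\,e^{-2q\bar d},
$$

where $\bar d$ is the actual thickness of the film. Continuity of the potential and of the normal induction on the rippled surface requires

$$
v_1-E_0\zeta=v_2-E_0\zeta/\varepsilon\equiv V,\qquad \Lambda_0E_0\zeta-(\Lambda_0+\Gamma)v_1=Yv_2 .
$$

The solution is

$$
V=-E_0\zeta\,\frac{\Gamma+Y/\varepsilon}{\Lambda_0+\Gamma+Y},\qquad v_2=V+\frac{E_0\zeta}{\varepsilon}.\tag{4.4}
$$

The pressure of the gas on the surface changes by $en_0V$. The upward Maxwell stress, equal to $(1-1/\varepsilon)E_0^2/8\pi$ in the flat state, changes by $-(1-1/\varepsilon)E_0Yv_2/4\pi$. Adding gravity and capillarity, we obtain the restoring force $K(q)\zeta\cos qx$ with

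$$
K(q)=\alpha(\kappa^2+q^2)-\frac{E_0^2}{4\pi}\left[\Gamma+\frac{Y}{\varepsilon^2}-\frac{(\Gamma+Y/\varepsilon)^2}{\Lambda_0+\Gamma+Y}\right].\tag{4.5}
$$

At a fixed profile the free energy is convex in $n$. The flat state is therefore stable against small perturbations when $K(q)>0$ for all $q$, and the critical surface is $\min_qK(q)=0$. No assumption of strong screening has been made.

For a thin electron layer, $q\ll\Lambda_0$ and $q\ell\ll1$, equations (4.3) and (4.5) reduce on bulk helium to the criterion of [2]:

$$
E_0^2/\varepsilon+E_\infty^2=8\pi\alpha\kappa .\tag{4.6}
$$

At $\varepsilon=1$, equation (5.3) of [15] contains $2E_0^2$ in place of $E_0^2+E_\infty^2$, so it agrees with (4.6) only at low filling.

Now take bulk helium with $\varepsilon=1$ in the quasi-neutral case, where $E_0=4\pi en_{\rm s}$ and $P(0)=E_0^2/8\pi$. The trial function $u=1$ in (4.2) gives $\Gamma\leqslant q^2\ell$.

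The pressure (2.4) is a convolution of two log-concave functions and is therefore log-concave in $\mu$ [18]. Thus $P/n=(d\ln P/d\mu)^{-1}$ does not decrease with $\mu$, and it is largest at the surface. It follows that $\ell\leqslant n_{\rm s}/n_0=1/\Lambda_0$, whence $\Lambda_0\Gamma\leqslant q^2$. The bracket in (4.5) then satisfies

$$
\frac{\Lambda_0(q+\Gamma)}{\Lambda_0+q+\Gamma}\leqslant q .
$$

Hence $K(q)\geqslant\alpha(\kappa^2+q^2)-4\pi e^2n_{\rm s}^2q$. At any temperature and any degeneracy, the flat quasi-neutral state is stable for

$$
n_{\rm s}<n_{\rm c},\qquad n_{\rm c}=\Big(\frac{\alpha\kappa}{2\pi e^2}\Big)^{1/2}.\tag{4.7}
$$

This $n_{\rm c}$ is the Gor'kov–Chernikova density, about $2.2\cdot10^9$ cm$^{-2}$ at low temperature.

## 5. Critical parameters for periodic states of arbitrary amplitude

We return to an arbitrary periodic state with $\varepsilon=1$ and choose $q=\kappa$. Define

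$$
\theta=\frac{2\kappa\Theta}{eE_*},\qquad \langle A\rangle_w=\frac{\langle Ae^{2\kappa h}\rangle}{\langle e^{2\kappa h}\rangle}.\tag{5.1}
$$

Inserting (2.11) in (3.11) and dividing by $2\alpha\kappa^2\langle w\rangle$ gives

$$
(1-\theta)\,\kappa\langle h\rangle_w\leqslant\frac12+\frac12\Big\langle\frac{1-(\frac12-4\theta)p^2}{\omega}\Big\rangle_w .\tag{5.2}
$$

For $\theta\leqslant1/8$, the fraction on the right is at most $1/\omega=\cos\gamma$, where $\gamma$ is the local angle of inclination of the surface. On the left, (2.8) and (2.9) give $\kappa\langle h\rangle_w\geqslant en_{\rm s}E/\alpha\kappa$. We arrive at the main result.

*If $\theta\leqslant1/8$, every stable or metastable periodic equilibrium of the system (2.2) satisfies*

$$
en_{\rm s}E\leqslant\frac{\alpha\kappa}{1-\theta}\cdot\frac{1+\langle\cos\gamma\rangle_w}{2}\leqslant\frac{\alpha\kappa}{1-\theta},\tag{5.3}
$$

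*whatever its lattice, amplitude and slope. Its mean subsidence obeys $\langle h\rangle\leqslant\kappa^{-1}/(1-\theta)$.*

If (5.3) is violated, one of the displacements (3.1) lowers the free energy at order $t^2$.

The condition on $\theta$ is very weak. At $T=1$ K and $\kappa=20$ cm$^{-1}$ it requires only $E_*\gtrsim0.03$ V/cm. For a non-degenerate gas on bulk helium, (5.3) gives

$$
en_{\rm s}E\leqslant\kappa\,(\alpha+2n_{\rm s}T),\tag{5.4}
$$

which contains no characteristic of the structure.

Let $n_{\max}$ be the supremum of $n_{\rm s}$ over all clamping fields and all stable periodic states on bulk helium with $\Theta$ not exceeding a given value. For a non-degenerate gas this value is simply $T$. Put $\theta_{\rm c}=2n_{\rm c}\Theta/\alpha$ and assume $\theta_{\rm c}\leqslant1/8$. Since $E\geqslant2\pi en_{\rm s}$, every state with $n_{\rm s}\geqslant n_{\rm c}$ has $\theta\leqslant\theta_{\rm c}$. Equations (4.7) and (5.3) then give

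$$
n_{\rm c}\leqslant n_{\max}\leqslant\frac{n_{\rm c}}{\sqrt{1-\theta_{\rm c}}},\tag{5.5}
$$

where the lower bound requires that the chosen value of $\Theta$ admit the flat state at $n_{\rm c}$. At $T=1$ K one has $\theta_{\rm c}\approx2\cdot10^{-6}$. Degeneracy could raise $\theta_{\rm c}$ to one per cent only if the electrons in a dimple had energies of the order of an electronvolt. Thus the threshold of the flat surface is also the limit for all reconstructed surfaces.

The factor containing $\cos\gamma$ shows that corrugation lowers the bound. A stable state with $n_{\rm s}\geqslant n_{\rm c}$ must have $\langle\cos\gamma\rangle_w\geqslant1-2\theta_{\rm c}$, which corresponds to weighted inclinations of a few milliradians at most. The corrugation at $n_{\rm s}=n_{\rm c}$ estimated in [11] has slopes of order one. Such a state is therefore not stable in the theory (2.2).

At a fixed filling $\eta=2\pi en_{\rm s}/E\leqslant1$, the flat surface loses stability at $E_{\rm c}^2=4\pi\alpha\kappa/(1+\eta^2)$, by (4.6). Neglecting $\theta$, we find from (5.3) that a stable periodic phase above this threshold is confined to

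$$
1<\frac{E}{E_{\rm c}}\leqslant\Big(\frac{1+\eta^2}{2\eta}\Big)^{1/2}.\tag{5.6}
$$

The width of this interval is below 12% for $\eta\geqslant0.5$ and below 1.3% for $\eta\geqslant0.8$. It vanishes in the quasi-neutral case. There the transition to a stable trough phase considered in [15] cannot occur, apart from an interval of relative width of order $\theta$, and the same is true of every two-dimensional lattice.

These conclusions are consistent with the observed loss of electrons near $n_{\rm c}$ [5] and with the observation of dimple crystals at lower density. For the experiments [3] and [4] we take the fields and densities from table 1 of [15], and the approximate values $\alpha\kappa\approx3.3$ and $6.1$ dyn/cm$^2$ at 4.2 and 2.5 K. The ratio $en_{\rm s}E/\alpha\kappa$ is then about 0.3 and 0.06, respectively, well inside (5.3).

Finally, the polarizability can be restored exactly in the model of [2, 7, 8], where an electron sheet of zero thickness covers the whole surface of bulk helium. For a sheet with $\varepsilon=1$, the integrand of (3.3) remains integrable and $P=0$. The derivation then needs neither (2.11) nor the sign of the charge, and gives $\kappa\langle h\rangle\leqslant1$.

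For $\varepsilon\neq1$ the sheet is equipotential, so the fields on its two sides decouple. The electrostatic energy, minimized over the distribution of charge, has the form $E_0^2\mathcal W_-[\xi]/\varepsilon+E_\infty^2\mathcal W_+[\xi]$ with purely geometrical functionals $\mathcal W_\pm$. This is the energy of the problem with $\varepsilon=1$ and with $E_0$ replaced by $E_0/\sqrt\varepsilon$. Hence every stable periodic state of this model obeys

$$
E_0^2/\varepsilon-E_\infty^2\leqslant8\pi\alpha\kappa .\tag{5.7}
$$

At $E_\infty=0$ this again coincides with the flat threshold (4.6).

## 6. Conclusion

We have obtained the stability condition (5.3) for all periodic equilibrium states of a Thomas–Fermi gas of electrons above liquid helium. It covers troughs and two-dimensional lattices of any amplitude, and it allows for a dielectric substrate and local exchange. Together with the exact critical surface (4.5), it fixes the limiting density on bulk helium to about one part in $10^6$ within the model. It also confines any periodic phase above the threshold to the interval (5.6).

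The condition is necessary but not sufficient. It does not select the lattice that forms at low filling, and we have not shown that it is attained there. The derivation applies to a laterally infinite, single-valued periodic profile in a mean-field theory. The polarizability of helium has been included for the flat state and for a continuous electron sheet. Its inclusion for general dimple states, and the treatment of nonlocal correlations, remain open.
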